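\documentclass[prl,twocolumn]{revtex4}
\usepackage{amssymb,amsfonts,amsmath}

\newcommand{\ket}[1]{\left|#1\right\rangle}
\newcommand{\bra}[1]{\left\langle#1\right|}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\wJ}{\omega_J}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\hc}{\textit{h.c.}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Spin-asymmetric Josephson effect at arbitrary coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
When the two members of a Cooper pair are biased by different detunings $\delta_\up$ and $\delta_\dn$, second-order perturbation theory gives each spin component a Josephson amplitude that depends only on the detuning of the other. We show that this rule holds to all orders in the coupling, for any gapped junction and any interactions, up to terms quadratic in the Josephson frequency $\wJ=\delta_\up+\delta_\dn$. It fixes the whole waveform and implies that the asymmetry of a single channel changes sign at high transparency. For an $N$-channel contact between BCS superfluids we further prove that, below the pair-breaking threshold, the time-averaged currents differ by at most $N\wJ/2\pi$. A ballistic contact reaches this bound with exponential accuracy: it pumps one spin $1/2$ per channel in each Josephson period.
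\end{abstract}

\maketitle

Two superfluids joined by a weak link exchange a current which oscillates at a frequency set by the bias \cite{Josephson}. Such links have been made in ultracold Fermi gases, both as tunnel barriers \cite{Valtolina,Kwon,Luick} and as point contacts of nearly unit transparency \cite{Husmann}. In atomic gases the two spin components can be given different biases, or detunings, $\delta_\up$ and $\delta_\dn$. Building on Ref.~\cite{Paraoanu}, Heikkinen \textit{et al.} \cite{Heikkinen} found that below the pair-breaking threshold the currents are then
\begin{equation}
I_\sigma(t)=I^C(\delta_{\bar\sigma})\sin(\wJ t+\varphi_0),\qquad \wJ=\delta_\up+\delta_\dn,
\label{eq:old}
\end{equation}
where $\bar\sigma$ is the spin opposite to $\sigma$. Each amplitude depends on the opposite detuning alone. We call this the cross rule.

Equation \eqref{eq:old} is of second order in the coupling. It has been extended at that order to plasma oscillations \cite{Kreula17}, and unequal amplitudes have been found in simulations of a Hubbard superlattice \cite{Kreula14}. Superconductors with antiparallel Zeeman fields pose an equivalent problem at zero temperature \cite{Kreula14}. Their DC supercurrent is known at any transparency \cite{Bergeret,Chtchelkatchev}, and their charge current at finite voltage has been computed numerically \cite{Lu}. To our knowledge it has not been determined what replaces equation \eqref{eq:old} at strong coupling. In this letter we show that the cross rule survives to all orders in the coupling as long as the junction has a gap. We also treat the ballistic contact, where the gap closes, and find that the asymmetry there becomes a quantized spin current.

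We describe the left and right superfluids and their coupling by
\begin{equation}
H(t)=H_0+g(\wJ t)\sum_\sigma\left(e^{-i\varphi_\sigma(t)}V_\sigma+\hc\right).
\label{eq:H}
\end{equation}
Here $V_\sigma=\sum_{kq}\Omega^\sigma_{kq}c^\dagger_{Rq\sigma}c^{}_{Lk\sigma}$ and $\varphi_\sigma(t)=\delta_\sigma t+\varphi_\sigma(0)$. The smooth function $0\le g(s)\le1$ switches the coupling on between $s=0$ and $s=1$. The term $H_0$ contains the kinetic energy, arbitrary interactions, and pair fields which fix the phases of the two condensates. The only symmetry we require is that $H_0$ conserves the relative spin $S=S^z_L-S^z_R$. The particle current from left to right is $I_\sigma=\langle\hat I_\sigma\rangle$ with $\hat I_\sigma=\partial H/\partial\varphi_\sigma$. We set $\hbar=1$, take $\wJ>0$, and write $\varphi=\varphi_\up+\varphi_\dn$.

For opposite detunings, $\delta_\up=-\delta_\dn=b$, the problem is static and has the Hamiltonian
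\begin{equation}
K(\varphi,b)=H_0+bS+g\left(e^{-i\varphi}V_\up+V_\dn+\hc\right).
\label{eq:K}
\end{equation}
Let $\cE(\varphi,b)$ be its ground state energy at $g=1$. Then $\cI(\varphi,b)=\partial_\varphi\cE$ is the DC supercurrent, which is the same for both spins.

We now turn to general detunings. Assume that for $b=-\delta_\dn$ and for $b=\delta_\up$, and for all $\varphi$ and $g$, the ground state of $K$ is unique and has a gap of at least $\gamma$. Assume also that at $g=0$ it is the initial state. Once the coupling is on, we obtain
\begin{align}
I_\up(t)&=\cI\big(\varphi(t),-\delta_\dn\big)+\wJ^2\,\partial_\varphi M_\up+O(\wJ^3),\nonumber\\
I_\dn(t)&=\cI\big(\varphi(t),\delta_\up\big)+\wJ^2\,\partial_\varphi M_\dn+O(\wJ^3).
\label{eq:cross}
\end{align}
Here $M_\sigma=\sum_{n>0}|\bra{n}\hat I_\sigma\ket{0}|^2/(\cE_n-\cE_0)^3$ is evaluated with the eigenstates of $K$ at the value of $b$ on the same line. The bound on the remainder depends on $\gamma$, the norms $\|V_\sigma\|$, the switching function and the number of periods elapsed. It does not depend on the size of the superfluids. The proofs of all results are given in the supplementary material below.

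Equation \eqref{eq:cross} is the cross rule at arbitrary coupling. Each component follows the full DC current-phase relation, with all its harmonics, evaluated at the detuning of its partner. At second order in $\Omega$ the term $\partial_\varphi M_\sigma$ vanishes and we recover equation \eqref{eq:old}. With $b=(\delta_\up-\delta_\dn)/2$ from here on, the asymmetry is
\begin{equation}
I_\up-I_\dn=-\wJ\,\partial_b\cI(\varphi,b)+O(\wJ^2).
\label{eq:maxwell}
\end{equation}
It is of first order in $\wJ$, so the corrections in equation \eqref{eq:cross} are one order smaller than the effect itself.

The rule has a simple origin. A rotation generated by $S$ moves all time dependence onto the spin up coupling, and $\delta_\dn$ then acts as a static field. The current $I_\up$ is the force conjugate to the one remaining phase. The first adiabatic correction to such a force is a Berry curvature times the velocities of the parameters \cite{Thouless}. Since the curvature is antisymmetric, a force does not respond to the velocity of its own coordinate. A different rotation does the same for $I_\dn$.

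As an application, consider one short channel of transparency $\tau$ between BCS superfluids with equal gaps $\Delta$. The gap condition holds for $\tau<1$ and $|\delta_\sigma|<2\Delta$. The DC supercurrent \cite{Chtchelkatchev} can be written as
\begin{equation}
\cI=\frac{\tau\Delta^2\sin\varphi}{\pi}\int_0^\infty\!\frac{d\xi}{(2-\tau)W+\tau(\xi^2+\frac{b^2}{4}+\Delta^2\cos\varphi)},
\label{eq:cpr}
\end{equation}
with $W=|(\xi+ib/2)^2+\Delta^2|$. At fixed $\tau$ and for $\wJ\ll|b|\ll\Delta$, equation \eqref{eq:maxwell} gives
\begin{equation}
I_\up-I_\dn\simeq\cI(\varphi,0)\,\frac{\delta_\dn^2-\delta_\up^2}{8\Delta^2}\,
\frac{(1-\tau)(1+2z)-z^2}{z^2(1+z)^2},
\label{eq:reversal}
\end{equation}
where $z^2=1-\tau\sin^2(\varphi/2)$. In the tunnel limit the last factor is $1/2$, and the component with the smaller $|\delta_\sigma|$ carries the larger current, as in Ref.~\cite{Heikkinen}. For $\tau>2/3$ the factor is negative during part of the cycle. At the maximum of the current, where $z^4=1-\tau$, it equals $(2z^3+z^2-1)/(1+z)^2$. The ordering of the two critical currents therefore reverses at $\tau\approx0.81$. This is the dynamical counterpart of the loss of the DC enhancement at high transparency found in Ref.~\cite{Chtchelkatchev}.

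The terms displayed in equation \eqref{eq:cross} average to zero over a period. A net transfer of spin requires broken pairs. Below the threshold these are produced by multiple Andreev reflection \cite{KBT,Bratus,Averin}, which is absent at second order. To include it we take two BCS reservoirs with gaps $\Delta_L$ and $\Delta_R$, in the Andreev approximation and at zero temperature. They are joined by a noninteracting normal region with $N$ channels. Its scattering matrix conserves spin and may otherwise depend on spin and energy in any way. We assume $|\delta_\sigma|<\Delta_L+\Delta_R$, but $\wJ$ need not be small.

Let $\bar I_\sigma$ be the time-averaged currents and $\Gamma$ the number of pairs broken per unit time. For every such contact we find
\begin{equation}
|\bar I_\up-\bar I_\dn|\le\Gamma\le N\frac{\wJ}{2\pi},
\label{eq:bound}
\end{equation}
and
\begin{equation}
|\bar I_\up-\bar I_\dn-\nu\Gamma|\le(\eta_++\eta_-)\,\Gamma .
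\label{eq:plateau}
\end{equation}
Here $w_\pm=b\pm(\Delta_L-\Delta_R)$ are assumed nonzero, $\nu=(\sgn w_++\sgn w_-)/2$, and
\begin{equation}
\eta_\pm=\exp\left[-\frac{2}{\wJ}\int_0^{|w_\pm|-\wJ/2}\!\arcosh\Big(1+\frac{y}{\Delta_m}\Big)dy\right],
\label{eq:eta}
\end{equation}
with $\Delta_m=\max(\Delta_L,\Delta_R)$. We put $\eta_\pm=1$ if the upper limit is negative. For a ballistic contact $\Gamma=N\wJ/2\pi$ exactly, and hence
\begin{equation}
\bar I_\up-\bar I_\dn=N\frac{\wJ}{2\pi}\,(\nu+\zeta),\qquad|\zeta|\le\eta_++\eta_-.
\label{eq:quant}
\end{equation}

The spin current is thus quantized in units of the Josephson frequency, and the bound \eqref{eq:bound} is sharp. As a function of $b$ there are plateaus at $\nu=-1,0,1$, with steps at $b=\pm(\Delta_L-\Delta_R)$. On a plateau the current is independent of the gaps, the spin bias and the length of the contact. A normal ballistic contact would give $N(\delta_\up-\delta_\dn)/2\pi$. Pairing replaces the difference of the detunings by their sum and retains only its sign. The accuracy is high already at moderate bias. For equal gaps, $\delta_\up=1.1\Delta$ and $\delta_\dn=-0.9\Delta$, equation \eqref{eq:eta} gives $|\zeta|<10^{-3}$.

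To understand the quantization, follow a quasiparticle which starts in the filled states below the gap. It crosses the contact alternately as a spin up particle and as a spin down hole, gaining $\delta_\up$ and $\delta_\dn$ in turn, until it escapes above the gap. If it ends in the reservoir where it began, the two spins have been transferred equally often. Otherwise the two counts differ by one. This distinction between even and odd processes was noted in Ref.~\cite{Lu}. The spin bias displaces the two gaps relative to each other, so that the last filled states lie on one side and the first empty states on the other. The quasiparticle has about $|w_\pm|/\wJ$ chances to use these before the other reservoir becomes available. Odd processes of one direction therefore dominate exponentially, and a ballistic channel completes one of them per period.

The cross rule reappears in this regime. For equal gaps and $|b|>\wJ/2$, energy balance gives
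\begin{equation}
\bar I_\sigma=\frac{\Gamma}{\wJ}\left(2\Delta+\bar\epsilon-|\delta_{\bar\sigma}|\right),
\label{eq:dccross}
\end{equation}
up to an error $(\eta_++\eta_-)\Gamma|\delta_{\bar\sigma}|/\wJ$. Here $\bar\epsilon=O(\Delta^{1/3}\wJ^{2/3})$ is the mean energy of a broken pair in excess of $2\Delta$. In a ballistic channel each current tends to $(2\Delta-|\delta_{\bar\sigma}|)/2\pi$ at low bias. At zero spin bias this joins the total current $2\Delta/\pi$ of Averin and Bardas \cite{Averin}.

The quantization tolerates small imperfections. Reflection in a single channel lowers $\Gamma$ by a fraction of at most order $(1-\tau)(\Delta/\wJ)^2$. A temperature $T$ changes $\bar I_\up-\bar I_\dn$ by at most $(2Nk_BT/\pi)\sum_{j=L,R}e^{-\Delta_j/k_BT}$. Spin currents in voltage-biased junctions have been studied for spin-active barriers \cite{Zhao}, and quantized spin sources have been proposed with a driven gate \cite{Dittmann} or a precessing magnet \cite{Becerra}. The present mechanism needs only static biases and singlet pairing.

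Our two treatments have different ranges of validity. Equation \eqref{eq:cross} allows interactions but needs a gap and a low frequency. Equations \eqref{eq:bound}--\eqref{eq:quant} need no gap in the junction and no low frequency, but they concern time averages and BCS reservoirs. In both, the condensates are held fixed. We do not treat phonon emission, or the back-action on the order parameters which accompanies a strong rf coupling of the whole gas.

In summary, the dependence of each Josephson current on the detuning of the opposite spin holds at all orders in the coupling of a gapped junction. The asymmetry is given by the derivative of the DC current-phase relation with respect to the spin bias, and it reverses in a transparent channel. The net spin transfer through a contact between BCS superfluids is at most one spin $1/2$ per channel and period, and a ballistic contact attains this value with exponential accuracy.

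\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\begin{center}\textbf{\large Supplementary material}\end{center}

\section*{Setup and rotating frames}

For the proof of equation \eqref{eq:cross} we take a finite number of fermionic modes, which may be arbitrarily large. The operator $V_\up$ lowers $S$ by one and $V_\dn$ raises it by one. Write the state as $e^{i\theta(t)S}\psi$. Since $[H_0,S]=0$, the vector $\psi$ evolves under the Hamiltonian \eqref{eq:H} with
\begin{equation}
\varphi_\up\to\varphi_\up-\theta,\qquad\varphi_\dn\to\varphi_\dn+\theta,\qquad H_0\to H_0+\dot\theta S .
\end{equation}
The current operators $\hat I_\sigma=-ig(e^{-i\varphi_\sigma}V_\sigma-\hc)$ change by the same substitution of phases. The choices $\theta=-\varphi_\dn$ and $\theta=\varphi_\up$ give, respectively,
\begin{align}
K_\up&=H_0-\delta_\dn S+g\left(e^{-i\varphi}V_\up+V_\dn+\hc\right)=K(\varphi,-\delta_\dn),\\
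K_\dn&=H_0+\delta_\up S+g\left(V_\up+e^{-i\varphi}V_\dn+\hc\right)=e^{-i\varphi S}K(\varphi,\delta_\up)e^{i\varphi S}.
\end{align}
In the frame of $K_\sigma$ we have $\hat I_\sigma=\partial_\varphi K_\sigma$. At $g=1$ the two ground state energies are $\cE(\varphi,-\delta_\dn)$ and $\cE(\varphi,\delta_\up)$. The initial state is a nondegenerate eigenstate of $H_0+bS$, and hence an eigenstate of $S$, so the rotations change only its phase. Both frames therefore describe the same evolution. We compute $I_\up$ in the first and $I_\dn$ in the second.

\section*{Adiabatic description}

\subsection*{Expansion of the state}

Fix $\sigma$ and write $K(s)$ for $K_\sigma$ as a function of $s=\wJ t$. A prime denotes $\partial_s$. Let $\cE(s)$ be the ground state energy and $\chi_0(s)$ the normalized ground state, with its phase chosen so that $\langle\chi_0|\chi_0'\rangle=0$. Let $P$ be the projector on $\chi_0$ and $G=(1-P)(K-\cE)^{-1}$, so that $\|G\|\le1/\gamma$. After removing the dynamical phase, the Schr\"odinger equation is
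\begin{equation}
i\wJ\chi'=(K-\cE)\chi,\qquad\chi(0)=\chi_0(0).
\end{equation}
We use the standard adiabatic recursion \cite{Hagedorn},
\begin{equation}
\chi_{k+1}=iG\chi_k'+c_{k+1}\chi_0,\qquad
c_{k+1}(s)=-\int_0^s\big\langle\chi_0\big|(iG\chi_k')'\big\rangle\,ds .
\end{equation}
The choice of $c_{k+1}$ gives $\langle\chi_0|\chi_{k+1}'\rangle=0$. It follows by induction that
\begin{equation}
(K-\cE)\chi_{k+1}=i\chi_k'
\label{eq:rec}
\end{equation}
for all $k\ge0$. All derivatives of $K$ vanish at $s=0$, so $\chi_k(0)=0$ for $k\ge1$.

Differentiating the eigenvalue equation and the definition of $G$ gives
\begin{equation}
\cE'=\langle\chi_0|K'|\chi_0\rangle,\qquad\chi_0'=-GK'\chi_0,\qquad
G'=-G(K'-\cE')G+G^2K'P+PK'G^2 .
\end{equation}
By repeated use of these identities, every $\chi_k$ and each of its derivatives is bounded in terms of $\gamma$, $s$ and the norms of the derivatives of $K$. Those derivatives contain only $V_\up$ and $V_\dn$. The extensive operators $H_0$ and $S$ never enter the bounds. All order symbols below are meant in this sense.

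Put $\tilde\chi=\sum_{k=0}^3\wJ^k\chi_k$. Equation \eqref{eq:rec} gives
\begin{equation}
(K-\cE)\tilde\chi=i\wJ\tilde\chi'-i\wJ^4\chi_3' .
\label{eq:res}
\end{equation}
The exact evolution is unitary and $\tilde\chi(0)=\chi(0)$. Hence
\begin{equation}
\|\chi(s)-\tilde\chi(s)\|\le\wJ^3\int_0^s\|\chi_3'\|\,ds=O(\wJ^3).
\label{eq:duhamel}
\end{equation}

\subsection*{The currents}

For $s\ge1$ we have $g=1$ and $K'=\partial_\varphi K_\sigma=\hat I_\sigma$, which is bounded by $2\|V_\sigma\|$. By equation \eqref{eq:duhamel}, $I_\sigma=\langle\tilde\chi|K'|\tilde\chi\rangle+O(\wJ^3)$ and $\|\tilde\chi\|^2=1+O(\wJ^3)$. Now
\begin{equation}
\partial_s\langle\tilde\chi|K-\cE|\tilde\chi\rangle
=\langle\tilde\chi|K'|\tilde\chi\rangle-\cE'\|\tilde\chi\|^2
+2\,\mathrm{Re}\,\langle\tilde\chi'|(K-\cE)\tilde\chi\rangle .
\label{eq:energy}
\end{equation}
By equation \eqref{eq:res} the last term is $2\,\mathrm{Re}(i\wJ\|\tilde\chi'\|^2)+O(\wJ^4)=O(\wJ^4)$. On the left side the component $\chi_0$ drops out, leaving
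\begin{equation}
\langle\tilde\chi|K-\cE|\tilde\chi\rangle=\sum_{j,k=1}^3\wJ^{j+k}\langle\chi_j|i\chi_{k-1}'\rangle .
\end{equation}
The coefficient of $\wJ^2$ is $\langle\chi_0'|G|\chi_0'\rangle=\langle\chi_0|\hat I_\sigma G^3\hat I_\sigma|\chi_0\rangle=M_\sigma$. The other coefficients have bounded derivatives. Equation \eqref{eq:energy} thus becomes
\begin{equation}
I_\sigma=\partial_\varphi\cE+\wJ^2\,\partial_\varphi M_\sigma+O(\wJ^3),
\end{equation}
which is equation \eqref{eq:cross}. Equation \eqref{eq:maxwell} follows because $-\delta_\dn=b-\wJ/2$ and $\delta_\up=b+\wJ/2$.

At second order in the coupling, $M_\sigma$ is evaluated in the uncoupled system. Its $\varphi$-dependent terms contain two factors $V_\sigma$ or two factors $V_\sigma^\dagger$. They change $S$ by two and vanish. Odd orders vanish because $e^{i\pi S}$ reverses the sign of the coupling. The term $\partial_\varphi M_\sigma$ therefore starts at fourth order.

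\subsection*{Single channel}

We rederive equation \eqref{eq:cpr} in our notation, in the Andreev approximation. In the static problem a quasiparticle of energy $E$ has the energies $E_L=E-b/2$ and $E_R=E+b/2$ in the two reservoirs. The Andreev reflection amplitudes are $a_j=e^{-i\beta_j}$, with $\cos\beta_j=E_j/\Delta$ and $|a_j|\le1$. The secular determinant for a round trip as a particle and a hole \cite{Beenakker} is
\begin{equation}
D(E)=1-(1-\tau)(a_L^2+a_R^2)-2\tau a_La_R\cos\varphi+a_L^2a_R^2 .
\end{equation}
Up to a term independent of $\varphi$, the ground state energy is $\cE=-\pi^{-1}\int_0^\infty\ln|D(i\xi)|\,d\xi$ \cite{Brouwer}. At $E=i\xi$ we have
\begin{equation}
-\frac{\Delta^2D}{2a_La_R}
=\Delta^2\left[(2-\tau)\sin\beta_L\sin\beta_R-\tau\cos\beta_L\cos\beta_R+\tau\cos\varphi\right]
=(2-\tau)W+\tau\Big(\xi^2+\frac{b^2}{4}+\Delta^2\cos\varphi\Big).
\label{eq:den}
\end{equation}
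Differentiating $\cE$ gives equation \eqref{eq:cpr}. At $\xi=0$ the expression \eqref{eq:den} is at least $2(1-\tau)(\Delta^2-b^2/4)$. No level therefore reaches zero energy for $\tau<1$ and $|b|<2\Delta$, while the continuum starts at $\Delta-|b|/2$. This verifies the gap condition as the transparency is raised from $0$ to $\tau$.

Set $\Delta=1$. To second order in $b$, the expression \eqref{eq:den} equals
\begin{equation}
2(\xi^2+z^2)+\frac{b^2}{2}\,\frac{\xi^2-1+\tau}{\xi^2+1}.
\end{equation}
The integrals needed are
\begin{equation}
\int_0^\infty\frac{d\xi}{2(\xi^2+z^2)}=\frac{\pi}{4z},\qquad
\int_0^\infty\frac{(\xi^2-1+\tau)\,d\xi}{(\xi^2+1)(\xi^2+z^2)^2}
=\frac{\pi\left[z^2-(1-\tau)(1+2z)\right]}{4z^3(1+z)^2}.
\end{equation}
They give
\begin{equation}
\cI(\varphi,b)=\cI(\varphi,0)\left[1+\frac{b^2}{8}\,\frac{(1-\tau)(1+2z)-z^2}{z^2(1+z)^2}+O(b^4)\right],
\end{equation}
and equation \eqref{eq:reversal} follows. At $z=1$ the numerator is $2-3\tau$. Since $\cI(\varphi,0)^2\propto(1-z^2)(z^2-1+\tau)/z^2$, the maximum of the current lies at $z^4=1-\tau$. To leading order, the shift of the maximum value is the correction evaluated at this point. The positive root of $2z^3+z^2=1$ is $z\approx0.657$, which gives $\tau\approx0.81$.

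\section*{Scattering description}

\subsection*{The energy ladder}

We use the scattering theory of multiple Andreev reflection \cite{Bratus,Averin}, in the form of transport along a ladder of energies \cite{Johansson}. The spinor $(\psi_\up^{},\psi_\dn^\dagger)$ describes all states without double counting. For each $\varepsilon\in[0,\wJ)$ the coupled amplitudes form a chain of nodes $n\in\mathbb Z$. Even nodes belong to the left reservoir and odd nodes to the right one. Their energies, measured from the respective chemical potentials, are
\begin{equation}
E_n=x_n\quad(n\text{ even}),\qquad E_n=x_n+b\quad(n\text{ odd}),\qquad x_n=\varepsilon+n\wJ/2 .
\end{equation}
Bond $n$ joins nodes $n$ and $n+1$ and has $N$ channels in each direction. An even bond is the passage of a spin up particle through the normal region, with $E_{n+1}-E_n=\delta_\up$. An odd bond is the passage of a spin down hole, with $E_{n+1}-E_n=\delta_\dn$. Each bond is a unitary scatterer.

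A wave arriving at node $n$ is Andreev reflected into the other adjacent bond with amplitude $a_n$. If $|E_n|<\Delta_n$, where $\Delta_n$ is the gap of that reservoir, then $|a_n|=1$. Otherwise
\begin{equation}
|a_n|^2=\exp\left[-2\arcosh(|E_n|/\Delta_n)\right],
\end{equation}
and the remaining intensity is exchanged with the reservoir through $2N$ incoming and $2N$ outgoing channels. We call the incoming channels sources. At zero temperature a node is \textit{filled} if $E_n\le-\Delta_n$ and \textit{empty} if $E_n\ge\Delta_n$. The network has a unitary scattering matrix. It can be made finite by setting $a_n=0$ for very large $|n|$, and none of our estimates depends on this cutoff.

Let $J_n$ be the net probability flux on bond $n$ towards larger $n$, summed over the occupied sources. A hole moving to the left transfers a particle to the right, so
\begin{equation}
\bar I_\up=\int_0^{\wJ}\frac{d\varepsilon}{2\pi}\sum_{n\text{ even}}J_n,\qquad
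\bar I_\dn=\int_0^{\wJ}\frac{d\varepsilon}{2\pi}\sum_{n\text{ odd}}J_n .
\label{eq:ladder}
\end{equation}
By unitarity, the flux on every bond would vanish if all sources were occupied. Hence $-J_n$ is the flux generated by the unoccupied sources.

\subsection*{Bound on the spin current}

Let $m>n$. If the two nodes are in the same reservoir, then $E_m>E_n$. If they are not, then $E_m-E_n\ge\min(\delta_\up,\delta_\dn)>-(\Delta_L+\Delta_R)$. In neither case can $n$ be empty and $m$ filled. So there is an index $n_*$ such that all filled nodes have $n\le n_*$ and all empty nodes have $n>n_*$.

Let $\mathbf t$ be the block of the scattering matrix from the sources with $n\le n_*$ to the outgoing channels with $n>n_*$. Its singular values are at most one. Its rank is at most $N$, because it factors through the $N$ forward amplitudes on bond $n_*$. Therefore
\begin{equation}
\cT(\varepsilon)\equiv J_{n_*}=\mathrm{Tr}\,\mathbf t^\dagger\mathbf t\le N .
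\end{equation}
Each transmission creates a spin up excitation at an empty node. It leaves behind a vacancy, which is a spin down excitation, at a filled node. The pair-breaking rate is thus
\begin{equation}
\Gamma=\int_0^{\wJ}\frac{d\varepsilon}{2\pi}\,\cT(\varepsilon)\le N\frac{\wJ}{2\pi}.
\end{equation}

For $n\ge n_*$, the flux $J_n$ is the total probability of absorption beyond node $n$, so $J_n\ge0$. For $n>n_*$, let $X_n$ and $Y_n$ be the intensities arriving at node $n$ from bonds $n-1$ and $n$. The node has no occupied source, so
\begin{equation}
J_{n-1}=X_n-|a_n|^2Y_n,\qquad J_n=|a_n|^2X_n-Y_n .
\end{equation}
It follows that $|a_n|^2J_{n-1}-J_n=(1-|a_n|^4)Y_n\ge0$. For $n\le n_*$ we apply the same argument to the unoccupied sources, with the chain reversed. The result is
\begin{equation}
0\le J_n\le\cT j_n,\qquad
j_n=\prod_{n_*<k\le n}|a_k|^2\quad(n\ge n_*),\qquad
j_n=\prod_{n<k\le n_*}|a_k|^2\quad(n<n_*).
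\label{eq:decay}
\end{equation}
This holds for any scattering matrices on the bonds. It also shows that the sums in equation \eqref{eq:ladder} converge.

An empty node absorbs the flux $J_{n-1}-J_n\ge0$, and a filled node supplies $J_n-J_{n-1}\ge0$. The total absorbed and the total supplied both equal $\cT$. Let $p^{\rm out}_R$ and $p^{\rm in}_R$ be the parts of these totals which belong to the right reservoir. Then
\begin{equation}
\sum_n(-1)^nJ_n=\sum_{n\text{ odd}}(J_{n-1}-J_n)=p^{\rm out}_R-p^{\rm in}_R .
\label{eq:alt}
\end{equation}
Both terms lie between $0$ and $\cT$. Integration over $\varepsilon$ proves equation \eqref{eq:bound}.

\subsection*{Plateaus}

Left nodes are empty for $x_n\ge\Delta_L$, and right nodes for $x_n\ge\Delta_R-b$. Suppose $w_+=b+\Delta_L-\Delta_R>0$, and let $m$ be the first empty left node. The flux absorbed in the left reservoir is at most $J_{m-1}$. The right nodes $m-1-2k$, with $k=0,1,\dots$, have energies
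\begin{equation}
E_{m-1-2k}\ge\Delta_R+y_0-k\wJ,\qquad y_0=w_+-\wJ/2 .
\end{equation}
Put $F(y)=\arcosh(1+y/\Delta_m)$ for $y\ge0$ and $F(y)=0$ for $y<0$. This function is nondecreasing, so equation \eqref{eq:decay} gives
\begin{equation}
J_{m-1}\le\cT\exp\Big[-2\sum_{k\ge0}F(y_0-k\wJ)\Big]
\le\cT\exp\Big[-\frac{2}{\wJ}\int_0^{y_0}F(y)\,dy\Big]=\cT\eta_+ .
\label{eq:leak}
\end{equation}
For $w_+<0$ the two reservoirs exchange roles. In both cases
\begin{equation}
\Big|p^{\rm out}_R-\tfrac12(1+\sgn w_+)\cT\Big|\le\eta_+\cT .
\end{equation}
Left nodes are filled for $x_n\le-\Delta_L$, and right nodes for $x_n\le-\Delta_R-b$. Going down the ladder, the left reservoir is met first if $w_-=b-\Delta_L+\Delta_R>0$. The same estimate gives
\begin{equation}
\Big|p^{\rm in}_R-\tfrac12(1-\sgn w_-)\cT\Big|\le\eta_-\cT .
\end{equation}
Inserting these two bounds in equation \eqref{eq:alt} proves equation \eqref{eq:plateau}.

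In a ballistic contact no bond reflects. The $N$ forward channels on bond $n_*$ are then fed only by sources with $n\le n_*$. All of these are occupied, so by unitarity each channel carries unit intensity. The backward channels are fed only by unoccupied sources. Hence $\cT=N$ for every $\varepsilon$, which proves equation \eqref{eq:quant}.

\subsection*{Identical superfluids}

Let $\Delta_L=\Delta_R=\Delta$. Summation by parts in equation \eqref{eq:ladder} gives
\begin{equation}
\delta_\up\bar I_\up+\delta_\dn\bar I_\dn
=\int_0^{\wJ}\frac{d\varepsilon}{2\pi}\sum_nE_n(J_{n-1}-J_n)=\Gamma(2\Delta+\bar\epsilon),
\end{equation}
where $\bar\epsilon\ge0$ is the mean excess energy of the two excitations. Therefore
\begin{equation}
\wJ\bar I_\up=\Gamma(2\Delta+\bar\epsilon)+\delta_\dn(\bar I_\up-\bar I_\dn),\qquad
\wJ\bar I_\dn=\Gamma(2\Delta+\bar\epsilon)-\delta_\up(\bar I_\up-\bar I_\dn).
\end{equation}
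For $|b|>\wJ/2$ we have $\nu\delta_\dn=-|\delta_\dn|$ and $\nu\delta_\up=|\delta_\up|$. Equation \eqref{eq:plateau} then gives equation \eqref{eq:dccross}.

As in equation \eqref{eq:leak}, the flux exchanged with either reservoir more than $y$ beyond a gap edge is at most $\cT\exp[-(2/\wJ)\int_0^{y-\wJ}F]$. We integrate this over $y$ and use $F(y)\ge\sqrt{\min(y,\Delta)/\Delta}$. For $\wJ\le\Delta$ the result is $\bar\epsilon=O(\Delta^{1/3}\wJ^{2/3})$. The same estimate gives
\begin{equation}
\sum_nj_n=\frac{2(2\Delta-|b|)}{\wJ}+O\big[(\Delta/\wJ)^{1/3}\big],
\label{eq:steps}
\end{equation}
where the first term counts the nodes between the last filled and the first empty one.

\subsection*{Finite reflection and finite temperature}

Let $N=1$, and suppose that every bond has a transparency of at least $\tau$. Cut the chain just after node $n_*$, and let $r_+$ and $r_-$ be the reflection amplitudes of the two halves. Put $\ell_\pm=\artanh|r_\pm|$. Summing the multiple reflections at the cut gives
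\begin{equation}
\cT=\frac{(1-|r_+|^2)(1-|r_-|^2)}{|1-r_+r_-|^2}\ge\frac{1}{\cosh^2(\ell_++\ell_-)} .
\end{equation}
Now build up each half from its far end. Adding a bond acts on $r$ as a M\"obius map of the unit disk which takes $0$ to a point of modulus at most $\sqrt{1-\tau}$. By the triangle inequality for the hyperbolic distance, $\ell$ grows by at most $\lambda=\artanh\sqrt{1-\tau}$. Adding a node multiplies $|r|$ by $|a_n|^2$. Since $\artanh$ is convex, it multiplies $\ell$ by at most $|a_n|^2$. Hence $\ell_++\ell_-\le\lambda\sum_nj_n$, and
\begin{equation}
1-\cT\le\tanh^2\Big(\lambda\sum_nj_n\Big).
\end{equation}
For identical superfluids, equation \eqref{eq:steps} turns this into the estimate of order $(1-\tau)(\Delta/\wJ)^2$ given in the letter. It is a sufficient condition for quantization, and we do not claim that it is optimal.

At temperature $T$, the occupation of a source differs from its zero-temperature value by at most $e^{-|E_n|/k_BT}$. A single source contributes to the sum \eqref{eq:alt} its probability of absorption in the right reservoir, minus one if the source itself lies there. This has modulus at most one. There are $2N$ sources at each energy beyond either gap edge of either reservoir. The change of $\bar I_\up-\bar I_\dn$ is therefore at most
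\begin{equation}
\sum_{j=L,R}2N\cdot2\int_{\Delta_j}^\infty\frac{dE}{2\pi}\,e^{-E/k_BT}
=\frac{2Nk_BT}{\pi}\sum_{j=L,R}e^{-\Delta_j/k_BT},
\end{equation}
where the gaps are those at the given temperature.

\end{document}
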